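# Exact QPO Constraints on Charged Particle Dynamics Around Black Holes with a Parabolic Magnetosphere

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine what twin-peak quasi-periodic oscillations (QPOs) can measure when they come from charged magnetized particles in a parabolic black hole magnetosphere. For a Schwarzschild black hole, the relativistic precession model is inverted in closed form. One QPO pair is reproduced exactly by a three-dimensional family of parameters. If the dipole coupling is free, every mass below the photon-orbit value occurs in this family on a stable orbit. Without the dipole, we obtain the sharp limit $M\nu_U<3.44\ {\rm kHz}\,M_\odot$ for all field strengths and geometries, and we count the solutions below it. The pair reported for Sgr A\* violates this limit. We then include rotation and prove that, on an explicit parameter domain, six generic exact pairs fix the mass, spin, field strength, dipole coupling and field geometry uniquely. Five pairs suffice when the spin is known. None of these constraints uses a prior distribution.

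## 1 Introduction

Horizon-scale polarimetry of M87\* and Sgr A\* points to ordered magnetic fields in the innermost accretion flow [1,2]. A simple description of such fields is the parabolic magnetosphere, which goes back to Blandford and Znajek [3]. Kološ, Shahzadi and Tursunov [4] studied charged particles in this field. They showed that equatorial orbits are confined only by an outward Lorentz force, and that vertical oscillations about them are not harmonic.

X-ray timing probes the same region. The relativistic precession (RP) model identifies the two high-frequency QPOs with the orbital and periastron precession frequencies [5]. For Kerr geodesics, Ingram and Motta inverted the model analytically from three simultaneous frequencies [6]. Epicyclic frequencies of charged particles have long been known for uniform fields [7] and have been fitted to microquasar data [8].

Ahal, El Moumni and Masmar [9] added a magnetic dipole moment to a particle in the parabolic field of a Schwarzschild black hole. Using Markov Chain Monte Carlo (MCMC) sampling with Gaussian priors, they estimated five parameters from one QPO pair per source. They concluded from the correlation matrices that these parameters are identifiable. Subsequent fits treat other magnetized backgrounds [10–12], and Al-Badawi and Jumaniyozov [12] found bimodal posteriors for a uniform field. Degeneracy and prior dependence have also been pointed out in fits to modified metrics [13,14]. To our knowledge, no earlier work finds all the fits of a magnetized model or proves that some amount of data determines its parameters.

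We do both for the model of Ref. [9]. Results 1–3 replace its posterior intervals by the exact solution set and by sharp mass limits. They also show that its identifiability conclusion does not hold for one pair. Result 4 shows that several pairs do determine all the parameters, together with the spin, which Ref. [9] left for future work. The last step of that proof adapts a counting argument of Sontag [15].

Sec. 2 specifies the field and the coupling, and Sec. 3 derives the orbits and their frequencies. Sec. 4 contains the constraints and their application to five sources. Sec. 5 concludes.

## 2 Parabolic Magnetosphere and Dipole Coupling

We use geometrized units and measure lengths in units of the mass $M$. With dimensionless spin $a$, put

$$u=1/r,\qquad q=a^2u^2,\qquad \delta=1-2u+q .$$

On the equator of the Kerr metric,

$$g_{tt}=-(1-2u),\quad g_{t\phi}=-2au,\quad g_{\phi\phi}=r^2(1+q+2qu),\quad g_{rr}=1/\delta .$$

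The vector potential, multiplied by the specific charge, has the single component

$$A_\phi=B\,r^w(1-|\cos\theta|),\qquad 0<w\le 5/4 .$$

The case $w=0$ exerts no force on equatorial orbits and is omitted. The particle obeys [9,16]

$$g^{\mu\nu}(\partial_\mu S-A_\mu)(\partial_\nu S-A_\nu)=-\mu^2,\qquad \mu=1+U ,$$

where $U$ is the dipole energy per unit rest mass. We require $\mu>0$ on the orbit. For $a=0$ and $f=1-2u$, the coupling of Ref. [9] is

$$U=\beta w\sqrt f\;r^{w-2}\,\frac{1-|\cos\theta|}{\sin\theta}.\tag{1}$$

For $a\neq0$ we keep the same vector potential and couple the dipole to the field seen by zero-angular-momentum observers. On the equator this gives

$$U=\beta w\,\alpha\,r^{w-2},\qquad \alpha^2=\frac{\delta}{1+q+2qu}.\tag{2}$$

## 3 Dynamics of Magnetized Charged Particles

### 3.1 Equations of motion and fundamental frequencies

Let $\Omega=d\phi/dt>0$, and define

$$s=a\Omega,\qquad \Gamma=(1-s)^2u,\qquad Z=r^2\Omega^2,\qquad N^2=1-s^2-2\Gamma-Z .$$

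Equatorial motion in coordinate time follows from the Lagrangian

$$\mathcal L=-\mu\sqrt{N^2-\dot r^2/\delta}+B\,\Omega\, r^w .$$

Write $D=r\partial_r$ at fixed $\Omega$, and set

$$\varepsilon=\frac U\mu,\qquad k=w-2+D\ln\alpha,\qquad \chi=D\ln\mu=\varepsilon k,$$

$$n=D\ln N=\frac{\Gamma-Z}{N^2},\qquad Y=\Omega N\partial_\Omega N=2s(1-s)u-s^2-Z .$$

Circular orbits satisfy $\mathcal L_r=0$, that is,

$$\mu N(n+\chi)=wB\,\Omega\,r^w .\tag{3}$$

We differentiate again, using $D^2N/N=-(\Gamma+2Z)/N^2-n^2$, and eliminate $B$ with Eq. (3). This gives

$$\mathcal L_{\Omega\Omega}=\frac{\mu r^2\delta}{N^3},\qquad \mathcal L_{r\Omega}=\frac{\mu I}{r\Omega N},\qquad \mathcal L_{rr}=\frac{\mu NT}{r^2},\tag{4}$$

where

$$I=\chi\,[1-2(1-s)u]+(1-s^2)u+Z+nY,\tag{5}$$

$$T=\frac{\Gamma+2Z}{N^2}+n^2-2\chi n-\varepsilon(k^2+Dk)+w(n+\chi).\tag{6}$$

Perturbing at fixed angular momentum $\mathcal L_\Omega$ yields the radial frequency

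$$\Omega_r^2=\frac{N\delta}{\mu}\left(\frac{\mathcal L_{r\Omega}^2}{\mathcal L_{\Omega\Omega}}-\mathcal L_{rr}\right).$$

The ratio $\rho=\Omega_r/\Omega$ therefore obeys

$$\rho^2Z^2=N^2\,(I^2-Z\,\delta\,T).\tag{7}$$

For $B=\beta=0$ this reduces to the Kerr formula $\rho^2=1-6u+8au^{3/2}-3a^2u^2$. The expression $\omega_r^2=\partial_r^2V_{\rm eff}$ printed in Ref. [9] gives twice the Schwarzschild value of $\omega_r^2$ in that limit, so we do not use it.

### 3.2 Effective potential and stability for $a=0$

Introduce

$$g=\frac1{r-2},\qquad X=\frac{r^2\Omega^2}{f},\qquad G=g+\varepsilon k,\qquad h=g(3-w+g).$$

Here $X\in(0,1)$ is the squared speed seen by a static observer. We have

$$N^2=f(1-X),\quad n=\frac{g-X}{1-X},\quad k=g+w-2,\quad Dk=-g(1+2g),$$

and $I/f=G+X(1-g)/(1-X)$. Using

$$X(1-g)^2-(g-X)^2=(X-g^2)(1-X),\qquad k^2+(2-w)k=gk,$$

Eq. (7) becomes

$$Q\equiv(1-X)G^2+X\big[(1-w)(g-X)-3g^2-(1-X)\varepsilon h\big]-\rho^2(1+2g)X^2=0 .\tag{8}$$

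Eqs. (1) and (3) can be solved for the couplings:

$$\beta=\frac{\varepsilon\,r^{2-w}}{(1-\varepsilon)\,w\sqrt f},\qquad 
B=\frac{r^{1-w}\,[\,g-X+(1-X)\varepsilon k\,]}{(1-\varepsilon)\,w\sqrt{X(1-X)}} .\tag{9}$$

The effective potential at angular momentum $L$ is

$$V=f\left[\mu^2+\frac{(L-A_\phi)^2}{r^2\sin^2\theta}\right].$$

It is smooth in $r$ and $\psi=|\cos\theta|$. On the orbit, $L-A_\phi=\mu r\sqrt{X/(1-X)}$ and $\Omega_r^2=f^2V_{rr}/(2V)$. Eq. (9) then gives

$$\partial_\psi\ln V\big|_{\psi=0}=\frac{2\Sigma}{w},\qquad \Sigma=g-X-(2-g)(1-X)\,\varepsilon .\tag{10}$$

If $\rho^2>0$ and $\Sigma>0$, then $V$ has a strict local minimum. Energy conservation makes the orbit nonlinearly stable in the meridional plane. If $\Sigma<0$, an arbitrarily small vertical displacement meets a finite force directed away from the equator. Thus stability requires $\Sigma\ge0$. For $\beta=0$ this is the criterion of Ref. [4].

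### 3.3 Circular orbits around a rotating black hole

Let $\Theta$ be the set of parameters $\vartheta=(M,a,B,\beta,w)$ with

$$M>0,\qquad 0\le a\le1,\qquad B>0,\qquad 0<w<1,\qquad -1\le w\beta\le\tfrac16 .\tag{11}$$

**Lemma.** *For $\vartheta\in\Theta$, each $r>3$ carries exactly one circular orbit with $\Omega>0$. The function $\Omega(r)$ is analytic, satisfies $d\Omega/dr<0$, and tends to zero at infinity.*

*Proof.* We show that $I>0$ and $T>0$ on every such orbit. Eq. (3) gives $n+\chi>0$. Since $N^2>0$, we have $9s^2\le Z<1$.

**Bounds on the coupling.** Put $\zeta=r-2/(1+q)\ge r-2$, so that $\alpha^2=\zeta/(\zeta+2)$. Then

$$D\zeta=r-\frac{4q}{(1+q)^2}\in(0,r],\qquad D^2\zeta=r+\frac{8q(1-q)}{(1+q)^3}\in[r,\tfrac43r),$$

$$D\ln\alpha=\frac{D\zeta}{\zeta(\zeta+2)},\qquad 
Dk=\frac{D^2\zeta-(D\zeta)^2\,[\zeta^{-1}+(\zeta+2)^{-1}]}{\zeta(\zeta+2)} .$$

With $g=1/(r-2)<1$, these give

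$$0<D\ln\alpha\le g,\qquad -2<k<0,\qquad -3g<Dk<\tfrac43g .$$

For $\beta>0$ we have $0<\varepsilon<u/6$, and hence $-u/3<\chi<0$.

For $\beta\le0$ we have $|U|\le u\alpha$. The product $u\alpha$ decreases with $r$, and at $r=3$ it is at most $1/\sqrt{24}<3/14$. Hence $|\varepsilon|<3/11$ and $0\le\chi<1$.

**Positivity of $T$.** Since $Z/u\ge27s^2$, we have

$$\Gamma+Z/2\ge u\left[(1-s)^2+\tfrac{27}2s^2\right]\ge\tfrac{27}{29}u .$$

Also $N^2\le1-2(\Gamma+Z/2)$. Therefore

$$\frac{\Gamma+2Z}{N^2}\ge\frac{27u}{29-54u}\ge\max\left(\tfrac{27}{29}u,\ \tfrac9{11}g\right).$$

If $\beta>0$, then $n>-\chi>0$, and Eq. (6) gives $T>\frac{27}{29}u-\frac u6\cdot\frac{16}3>0$. If $\beta\le0$, completing the square gives

$$T\ge\tfrac9{11}g+(n-\chi)^2+|\varepsilon|(1-|\varepsilon|)k^2-3|\varepsilon|g>0 .$$

**Positivity of $I$.** We have

$$N^2(1-n)=1-s^2-3\Gamma>2s(1-s)\ge0,\tag{12}$$

so $n<1$. If $n\ge0$, then $Z\le u$, $s^2\le u^3$ and $Z+nY\ge-s^2$. Eq. (5) gives $I\ge u(\frac23-u^2-u^3)>0$. If $n<0$, then $0<-n<\chi<1$. In that case $nY\ge-2s(1-s)u$, and $I\ge(1-s)^2u>0$.

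**Existence and monotonicity.** Fix $r>3$. As $\Omega\to0$, we have $n+\chi\to g+\chi>0$, so $\mathcal L_r<0$. As $\Omega$ grows until $N\to0$, Eq. (12) gives $Nn\to-\infty$, so $\mathcal L_r>0$. At every zero of $\mathcal L_r$ we have $\mathcal L_{r\Omega}>0$, so there is exactly one zero.

The implicit function theorem now gives analyticity and $d\Omega/dr=-\mathcal L_{rr}/\mathcal L_{r\Omega}<0$. Finally, $Z<1$ means $\Omega<1/r$. ∎

### 3.4 QPOs in the relativistic precession model

The RP model sets $\nu_U=\nu_\phi$ and $\nu_L=\nu_\phi-\nu_r$. A measured pair is therefore equivalent to

$$\rho=1-\frac{\nu_L}{\nu_U}\in(0,1),\qquad \Omega=\frac{M}{M_1},\qquad M_1\equiv\frac1{2\pi\nu_U}=\frac{32.31\ {\rm kHz}}{\nu_U}\,M_\odot .$$

Two reference masses will appear:

$$M_S=M_1\left(\frac{1-\rho^2}{6}\right)^{3/2},\qquad M_\gamma=\frac{M_1}{\sqrt{27}} .$$

The first is the Schwarzschild geodesic estimate. The second is the mass for which $\nu_U$ equals the frequency of the photon orbit.

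## 4 Exact Constraints from QPO Observations

Secs. 4.1–4.4 treat one pair with $a=0$, as in Ref. [9]. Sec. 4.5 treats several pairs and includes the spin.

### 4.1 The complete set of fits

**Result 1.** *The parameter sets that reproduce a given pair correspond exactly to the solutions of Eq. (8) with $g>0$, $0<X<1$ and $\varepsilon<1$. The radius and mass are*

$$r=2+\frac1g,\qquad M=M_1\frac{g\sqrt X}{(1+2g)^{3/2}},$$

*and $B$, $\beta$ are given by Eq. (9). For $w\le1$, every choice of $(r,\varepsilon,w)$ with $G\ne0$ gives exactly one fit.*

*Proof.* The first statement follows from Sec. 3.2, where each step is reversible and $\mu=1/(1-\varepsilon)$. For the second, $Q$ is a polynomial of degree at most two in $X$, with

$$Q|_{X=0}=G^2>0,\qquad Q|_{X=1}=(1-w)(g-1)-3g^2-\rho^2(1+2g)<0 .$$

It thus has exactly one root in $(0,1)$, and that root is simple. ∎

The exact fits therefore form a three-dimensional analytic family. The condition $\Sigma>0$ selects an open part of it, which is nonempty by Result 2.

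The likelihood takes its maximum value everywhere on this family. The ratio of posterior densities at two exact fits is thus equal to the ratio of their prior densities, however small the errors are.

Weak posterior correlations cannot rule out this degeneracy, since an independent prior has no correlations at all. For Sgr A\*, Ref. [9] uses the priors $\beta=-1.2\pm0.3$, $w=0.90\pm0.05$ and $r=4.9\pm0.4$. Its posteriors are $-1.22\pm0.30$, $0.901\pm0.050$ and $4.87\pm0.40$.

### 4.2 A sharp mass limit for charged particles

Let $y=\Omega^2r^3$, the squared orbital frequency in units of its Keplerian value. Define

$$H(y)=1+(1-w)\,y(1-y),\qquad \bar u(y)=\frac{H-\rho^2y^2}{2(H+2y)} .$$

**Result 2.** *Let $\beta=0$ and $B\neq0$. The stable fits are exactly*

$$r=\frac1{\bar u(y)},\qquad M=M_1\sqrt{y\,\bar u(y)^3},\qquad B=\frac{r^{1-w}}{w}\,\frac{1-y}{y}\sqrt{\frac X{1-X}},\qquad 0<y<1,\tag{13}$$

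*where $X=(H-\rho^2y^2)/(4+2\rho^2y)$. The mass attains its maximum $M_*(w,\rho)$ at the only root in $(0,1)$ of*

$$\Pi=1-4y+2(1-w)y(1-4y^2)+(1-w)^2y^2(1-y)^2-\rho^2y^2\big[7+4(3-w)y-(1-w)y^2\big].$$

*For given $w$ and $M$, the number of stable fits is as follows.*

| Mass | $M\le M_S$ | $M_S<M<M_*$ | $M=M_*$ | $M>M_*$ |
|---|---|---|---|---|
| Fits | 1 | 2 | 1 | 0 |

*The limit $M_*/M_1$ decreases with $w$ and with $\rho$. Its supremum is $0.1063\ldots$, so every stable fit satisfies*

$$M\,\nu_U<3.44\ {\rm kHz}\;M_\odot .\tag{14}$$

*Proof.* We have $X=gy$. For $\varepsilon=0$, Eq. (8) reads

$$Q/g^2=H-\rho^2y^2-2gy\,(2+\rho^2y).\tag{15}$$

Solving for $g$ and using $u=g/(1+2g)$ gives $u=\bar u(y)$. Eq. (9) gives $B$. Since $\Sigma=g(1-y)$, stability with $B\ne0$ is equivalent to $y<1$.

Every $y\in(0,1)$ is admissible. Indeed, $H-\rho^2y^2>1-y^2-y(1-y)/4>0$, and $X\le5/16$.

Differentiation gives

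$$\frac{d\ln(y\bar u^3)}{d\ln y}=\frac{\Pi}{(H-\rho^2y^2)(H+2y)} .$$

Recall that $-\frac14\le1-w<1$. The term of $\Pi$ proportional to $\rho^2$ is negative and decreasing on $(0,1]$. On $[0,\frac12]$ we therefore have

$$\Pi'\le-4+2(1-w)(1-12y^2)+2(1-w)^2y(1-y)(1-2y)\le-4+2+\tfrac12<0 .$$

On $[\frac12,1]$ we have $\Pi\le1-\frac52y+\frac1{16}<0$. As $\Pi(0)=1$, there is exactly one root.

The mass thus rises from $0$ at $y=0$ to $M_*$, and then falls to $M_S$ at $y=1$. This gives the count.

Finally,

$$\bar u=\frac12-\frac{2y+\rho^2y^2}{2(H+2y)}$$

decreases with $w$ and $\rho$ at each $y\in(0,1)$. The supremum is approached as $w,\rho\to0$, where $\Pi=1-2y+y^2-10y^3+y^4$. Its root is $y=0.3518\ldots$, which gives $\sqrt{y\bar u^3}=0.1063\ldots$ ∎

For a 3:2 pair, $\rho=1/3$ and the supremum over $w$ is $0.1047$. No parabolic field, however strong, can then raise the inferred mass above $1.84\,M_S$.

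### 4.3 The effect of the dipole coupling

The two signs of $\beta$ behave very differently.

**Result 3.** *Fix a pair and any $w\in(0,5/4]$.*

*(i) Every stable fit with $\beta\ge0$ and $r\ge2+1/(2-w)$ satisfies $M\le M_*(w,\rho)$. This includes all such fits with $r\ge10/3$.*

*(ii) If $\beta$ is unrestricted, the masses of the stable fits fill exactly the interval $0<M<M_\gamma$. Each of them is attained with $\beta\le0$.*

*Proof.* (i) By Result 2 we may assume $0<\varepsilon<1$. The condition on $r$ means $k\le0$, so $g<2$. Then $\Sigma\ge0$ gives $X<g$, that is, $y<1$.

We claim that $\varepsilon|k|<g$. For $g\ge1$ this follows from $|k|<1$. For $g<1$, the condition $\Sigma\ge0$ gives

$$\varepsilon|k|\le\varepsilon(2-g)\le\frac{g-X}{1-X}<g .$$

At fixed $g$ and $X$ it follows that

$$Q-Q|_{\varepsilon=0}=(1-X)\,\varepsilon\,[\,k(2g+\varepsilon k)-Xh\,]\le0 .$$

Since $Q=0$, we have $Q|_{\varepsilon=0}\ge0$. By Eq. (15) this means $u\le\bar u(y)$. Hence $M=M_1\sqrt{yu^3}\le M_*$.

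(ii) The condition $X<1$ gives $\Omega^2<f/r^2\le1/27$, so $M<M_\gamma$. Result 2 supplies all masses up to $M_*$.

For $M_*<M<M_\gamma$, choose $r=3$, so that $g=1$ and $X=y=27\Omega^2<1$. Then $Q|_{\varepsilon=0}<0$, because otherwise Eq. (15) would give $M\le M_*$. On the other hand, $Q\to+\infty$ as $\varepsilon\to-\infty$. So $Q$ has a root with $\varepsilon<0$. At that root $\Sigma=(1-X)(1-\varepsilon)>0$, and the orbit is stable. ∎

Thus, in the full five-parameter model, one pair says nothing about $w$. It restricts the mass only through the requirement that the particle move more slowly than light.

### 4.4 Application to five sources

Table 1 evaluates the closed formulas at the central frequencies and masses listed in Ref. [9]. For XTE J1550–564 we use instead the dynamical mass of Ref. [17]. The mass of M82 X-1 was itself inferred from QPOs [18], so that row is only illustrative.

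**Table 1.** Mass limits in $M_\odot$ ($10^6M_\odot$ for Sgr A\*). The last two columns list all stable fits with $\beta=0$ and $w=3/4$ at the adopted mass.

| Source | $\nu_U,\ \nu_L$ | Adopted $M$ | $M_S$ | $M_*$ at $w=\frac34$ | $\sup_wM_*$ | $M_\gamma$ | Outer $(r,B)$ | Inner $(r,B)$ |
|---|---|---|---|---|---|---|---|---|
| GRO J1655–40 | 451, 298 Hz | 5.4 | 4.06 | 6.98 | 7.49 | 13.8 | (5.02, 0.44) | (2.26, 13.6) |
| XTE J1550–564 | 276, 184 Hz | 9.1 | 6.68 | 11.4 | 12.3 | 22.5 | (4.84, 0.51) | (2.28, 12.3) |
| GRS 1915+105 | 168, 113 Hz | 12.4 | 11.0 | 18.8 | 20.1 | 37.0 | (5.99, 0.13) | (2.17, 21.2) |
| M82 X-1 | 5.07, 3.32 Hz | 415 | 359 | 621 | 666 | 1230 | (5.90, 0.17) | (2.17, 20.7) |
| Sgr A\* | 1.445, 0.886 mHz | 4.1 | 1.19 | 2.17 | 2.33 | 4.30 | none | none |

The first four sources lie in the range with two solutions. For GRO J1655–40, the mass interval $5.4\pm0.3\,M_\odot$ corresponds to $0.31\le B\le0.59$ on the outer branch. Both branches have an outward Lorentz force, unlike the two modes of opposite polarity in Ref. [12].

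For Sgr A\*, Eq. (14) requires $\nu_U<0.84$ mHz at the adopted mass, whereas the quoted value is $1.445\pm0.16$ mHz.

A moderate dipole does not help. At the central values $\Omega^2=0.03362$, so $X\ge27\Omega^2>0.9$. The condition $X<1$ forces $r<3.7$, that is, $g>1/1.7$. Suppose that $|\varepsilon|\le1$. Then

$$\frac{|G|}{g}<3.4,\qquad \frac h{g^2}<6.1,\qquad \frac{(1-w)(g-X)}{g^2}<0.3 .$$

Consequently,

$$\frac{Q}{Xg^2}<\frac{3.4^2}{9}+0.61+0.3-3<0 ,$$

and there is no fit. Any exact fit of these central values therefore needs $\varepsilon<-1$, or $U<-1/2$. The dipole energy would have to cancel more than half of the particle's rest mass.

### 4.5 Recovering all parameters from several pairs

The degeneracy can be removed by observing the same source at different orbital radii. We assume that $\vartheta$ stays fixed while the radius changes, and that the radii are unknown.

**Result 4.** *Consider parameters in the domain $\Theta$ of Eq. (11), and orbits with $\Omega>0$ and $r>3$.*

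*(i) Two parameter sets whose $\nu_U$–$\nu_L$ curves share an arc are equal.*

*(ii) Fix any $\vartheta_0\in\Theta$. For almost every choice of six radially stable orbits, no other $\vartheta\in\Theta$ reproduces their six pairs at any radii. The radii are then determined as well. If $a$ is known, five pairs suffice.*

*Proof.* Put $\omega=2\pi\nu_U$, so that $\Omega=M\omega$. By the Lemma, $\rho^2$ is an analytic function $F(\vartheta,\omega)$ on an interval $0<\omega<\omega_{\max}(\vartheta)$. Two such functions that agree on an arc also agree as $\omega\to0$. We show that this limit determines $\vartheta$.

**Step 1: an expansion valid for all field strengths.** Define

$$d=w\beta u^{1-w},\qquad p=\frac{1+w}3,\qquad b=wBM^{(1-2w)/3},\qquad \lambda=b\,\omega^{(1-2w)/3}.$$

Then $U=\alpha ud$ and $Z=uy$. Eqs. (3) and (7) become

$$\mathcal B\equiv\frac\mu N\big[(1-s)^2-y\big]+N\alpha kd=\lambda y^p,$$

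$$\mathcal H\equiv N^2\big[(I/u)^2-y\,\delta\,T/u\big]=\rho^2y^2 .$$

Regard $(y,d,u,s,q)$ as independent variables, with $D\ln\alpha$ and $Dk$ expressed through $u$ and $q$. Both $\mathcal B$ and $\mathcal H$ are analytic near the segment $0\le y\le1$, $d=u=s=q=0$. Eqs. (5) and (6) give

$$\mathcal B=1-y-(2-w)d+(1-y)(1+\tfrac y2)u-2s+O_2,$$

$$\mathcal H=H-2(2-w)d-2(H+2y)u+2(1+w)ys+O(q)+O_2,$$

where $O_2$ is of second order in $(d,u,s,q)$.

Let $y_0\in(0,1)$ be the unique root of $1-y_0=\lambda y_0^{\,p}$, and put $\sigma=(\omega^2/y_0)^{1/3}$. Both depend only on $(w,b,\omega)$. Writing $y=y_0\xi$, we have

$$d=d_0\,\xi^{-(1-w)/3},\qquad u=u_0\,\xi^{-1/3},\qquad q=q_0\,\xi^{-2/3},$$

with

$$d_0=w\beta M^{2(1-w)/3}\sigma^{1-w},\quad u_0=M^{2/3}\sigma,\quad s=aM\omega,\quad q_0=a^2M^{4/3}\sigma^2 .\tag{16}$$

Let $\omega\to0$. For $w\le\frac12$, $y_0$ stays bounded away from zero, and $\omega\asymp\sigma^{3/2}$. For $w>\frac12$, we have $y_0\sim\lambda^{-1/p}$, and $\omega\asymp\sigma^{1+w}$. In both cases

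$$\sigma^2\ll\omega\ll\sigma\ll\sigma^{1-w}\to0 .\tag{17}$$

The force balance now reads $\mathcal B-(1-y_0)\xi^p=0$. When the four quantities (16) vanish, it has the root $\xi=1$. The derivative with respect to $\xi$ there is $-[y_0+p(1-y_0)]\le-p$.

The implicit function theorem therefore applies uniformly for $0\le y_0\le1$. By the Lemma, the solution it produces is the circular orbit. It follows that

$$\rho^2y_0^2=\mathcal H/\xi^2=R(y_0;d_0,u_0,s,q_0),$$

where $R$ is analytic and depends on the parameters otherwise only through $w$. Also $R(y_0;0)=H(y_0)$.

To find the derivatives of $R$, use $yH'-2H=-[2+(1-w)y]$ and set

$$\eta=\frac{2+(1-w)y_0}{y_0+p(1-y_0)} .$$

Note that $\eta>2$ on all of $[0,1]$. When the four small arguments vanish, we obtain

$$\begin{aligned}
\partial_{d_0}R&=(2-w)(\eta-2)>0,\\
\partial_{u_0}R&=-\eta(1-y_0)(1+\tfrac{y_0}2)-2(H+2y_0)<0,\\
\partial_sR&=2\eta+2(1+w)y_0>0 .
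\end{aligned}\tag{18}$$

By compactness, these derivatives remain bounded away from zero for small arguments, uniformly in $y_0$.

**Step 2: the leading term fixes $w$ and $b$.** Step 1 gives

$$\rho^2=H(y_0)\,y_0^{-2}\,[1+O(\sigma^{1-w})].$$

There are three mutually exclusive behaviours as $\omega\to0$.

- For $w<\frac12$, we have $\rho^2-1\sim(3-w)\,b\,\omega^{(1-2w)/3}\to0$.
- For $w=\frac12$, $\rho^2$ tends to $H(y_0)/y_0^2>1$, which is strictly increasing in $b$.
- For $w>\frac12$, we have $\rho\sim b^{3/(1+w)}\,\omega^{-(2w-1)/(1+w)}\to\infty$.

In each case the function $F$ determines $w$ and $b$.

**Step 3: the corrections fix $M$, $\beta$ and $a$.** Take two parameter sets with the same $F$. By Step 2 they have the same $y_0$, $\sigma$ and $R$. Let $\Delta$ denote the difference between them. The mean value theorem and Eq. (16) give

$$0=C_1\,\Delta\big(w\beta M^{2(1-w)/3}\big)\,\sigma^{1-w}+C_2\,\Delta(M^{2/3})\,\sigma+C_3\,\Delta(aM)\,\omega+O(\sigma^2).$$

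By Eq. (18), each $|C_i|$ is bounded above and away from zero. The ordering (17) forces the three differences to vanish in turn. Hence $M$, $\beta$ and $a$ agree, and the equality of $b$ gives the same $B$. This proves (i).

**Step 4: finitely many pairs.** We follow the dimension count of Ref. [15]. Put

$$E(\vartheta,\omega)=F(\vartheta,\omega)-F(\vartheta_0,\omega).$$

By the implicit function theorem, $E$ is jointly analytic, and it extends locally across the boundary of $\Theta$. For $\vartheta\ne\vartheta_0$, part (i) shows that every zero of $E(\vartheta,\cdot)$ has a finite order $\ell$.

At such a zero, $\partial_\omega^{\ell-1}E=0$ and $\partial_\omega^\ell E\neq0$. All nearby zeros of the same order therefore lie on a smooth graph $\omega=\varphi(\vartheta)$. Countably many such graphs $\varphi_j$ cover all zeros with $\vartheta\neq\vartheta_0$.

Suppose some $\vartheta\ne\vartheta_0$ reproduces the pairs at $(\omega_1,\dots,\omega_6)$. This point then lies in the image of one of the countably many smooth maps $(\varphi_{j_1},\dots,\varphi_{j_6})$ from an open subset of $\mathbb R^5$ to $\mathbb R^6$. Each image has measure zero.

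By the Lemma, $r\mapsto\omega$ is a diffeomorphism. The exceptional radii thus have measure zero as well, and the true radii follow from the $\omega_i$. If $a$ is known, the same argument applies to maps from $\mathbb R^4$ to $\mathbb R^5$. ∎

The number of pairs is at most one above the minimum. Four pairs at given upper frequencies define a continuous map from five parameters to $\mathbb R^4$, and such a map is not injective on any open set. The same holds for three pairs when $a$ is known.

Result 4 also gives a Bayesian fit a proper foundation. Take a prior whose support is compact, lies in this domain and contains the true parameters and radii. Outside any neighbourhood of the true point, the misfit to six generic exact pairs has a positive minimum. The posterior therefore concentrates at the true point as the errors are scaled to zero.

## 5 Conclusion

We have solved the RP inverse problem for charged magnetized particles in the parabolic magnetosphere of a Schwarzschild black hole. One QPO pair leaves three of the five parameters free. With an unrestricted dipole, it allows every field geometry and every mass below $M_\gamma$. Narrow intervals for all five parameters, such as those of Ref. [9], must therefore come from the priors.

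For purely charged particles, one pair gives the sharp limit $M\nu_U<3.44\ {\rm kHz}\,M_\odot$. The same limit holds for $\beta>0$ at $r\ge10/3$. The three microquasars satisfy it and admit exactly two fits each at $\beta=0$, $w=3/4$. The Sgr A\* pair does not satisfy it.

With six generic pairs, the mass, spin and all three magnetic parameters are uniquely determined within $\Theta$.

These conclusions assume test-particle motion and the RP identification of the peaks. The mass limits apply to $a=0$. The rotating model assumes $A_t=0$, and its uniqueness theorem does not exclude competing fits outside $\Theta$ or at $r\le3$. That theorem concerns exact frequencies and does not estimate the precision needed in practice. The data used here contain only one pair per source, so applying it will require following twin peaks as their frequencies drift.

## References

1. Event Horizon Telescope Collaboration, Astrophys. J. Lett. **910**, L12 (2021).
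2. Event Horizon Telescope Collaboration, Astrophys. J. Lett. **964**, L25 (2024).
3. R. D. Blandford and R. L. Znajek, Mon. Not. R. Astron. Soc. **179**, 433 (1977).
4. M. Kološ, M. Shahzadi and A. Tursunov, Eur. Phys. J. C **83**, 323 (2023), arXiv:2304.13603.
5. L. Stella, M. Vietri and S. M. Morsink, Astrophys. J. **524**, L63 (1999).
6. A. Ingram and S. Motta, Mon. Not. R. Astron. Soc. **444**, 2065 (2014), arXiv:1408.0884.
7. A. N. Aliev and D. V. Gal'tsov, Gen. Relativ. Gravit. **13**, 899 (1981).
8. M. Kološ, A. Tursunov and Z. Stuchlík, Eur. Phys. J. C **77**, 860 (2017), arXiv:1707.02224.
9. Z. Ahal, H. El Moumni and K. Masmar, arXiv:2601.17953 (2026).
10. H. Rehman, S. Shaymatov, S. Hussain and T. Zhu, arXiv:2603.18129 (2026).
11. O. Abdurakhmonov et al., arXiv:2609.23187 (2026).
12. A. Al-Badawi and S. Jumaniyozov, arXiv:2610.12533 (2026).
13. Q.-Q. Liang, D.-J. Yin, Z.-Q. Cai and Z.-W. Long, arXiv:2609.39864 (2026).
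14. S. U. Khan et al., arXiv:2610.31534 (2026).
15. E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).
16. G. Preti, Phys. Rev. D **70**, 024012 (2004).
17. J. A. Orosz et al., Astrophys. J. **730**, 75 (2011).
18. D. R. Pasham, T. E. Strohmayer and R. F. Mushotzky, Nature **513**, 74 (2014).
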